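\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sSpec}{sSpec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Coarse moduli superspaces as relative spectra]{Coarse moduli superspaces of Deligne--Mumford superstacks as relative spectra}
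\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peng's Keel--Mori theorem for Deligne--Mumford superstacks over $\mathbb{Z}[1/2]$, in its full generality. A Deligne--Mumford superstack is the relative spectrum of a superalgebra on an ordinary stack. When the inertia is finite, we push this superalgebra forward to the ordinary coarse space and take its spectrum there. An appendix gives an elementary proof of the case of the ordinary Keel--Mori theorem that we use.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli problems in supergeometry, such as that of super Riemann surfaces, lead to Deligne--Mumford superstacks \cite{CV19,BH25}. An ordinary stack with finite inertia has a coarse moduli space by the theorem of Keel and Mori \cite{KM97,Con05,Ryd13}, and one wants the same for superstacks. Codogni and Viviani found a coarse space for the complex superstack of supersymmetric curves \cite[Theorem B(2)]{CV19} and raised the general question. In the algebraic setting it was answered by Peng \cite[Theorem 1]{Pen26}.

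The purpose of this article is to give a simpler proof of Peng's theorem, which reads as follows.

\begin{maintheorem}[Peng]\label{thm:main}
Every Deligne--Mumford superstack $\cX$ over $\mathbb{Z}[1/2]$ with finite inertia has a coarse moduli superspace $\pi\colon\cX\to X$, and $\pi$ is a separated universal homeomorphism. For any morphism $\cX\to S$ to an algebraic superspace, the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{main:proper} The morphism $\pi$ is proper and quasi-finite whenever $\cX\to S$ is locally of finite type.
\item\label{main:A} Each of the properties quasi-compact, quasi-separated, separated, universally open, and universally closed passes from $\cX\to S$ to $X\to S$.
\item\label{main:B} When $S$ is locally Noetherian, so does each of the properties locally of finite type, of finite type, and proper.
\end{enumerate}
\end{maintheorem}

The Deligne--Mumford hypothesis cannot be dropped \cite[Example 4.15]{Pen26}.

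Peng's proof, the only one we know of, carries Rydh's method \cite{Ryd13} into supergeometry. It develops integral morphisms of superschemes, effective descent of \'etale morphisms along them, strongly geometric quotients of supergroupoids, AF superschemes and Hilbert superspaces of points, and then glues $X$ from local quotients. We need none of these, because $X$ is given by a global formula. Our argument has three steps.
\begin{enumerate}
\item Write $\cX=\sSpec_{\cY}\cA$, where $\cY$ is an ordinary Deligne--Mumford stack with finite inertia and $\cA$ is a superalgebra with even part $\cO_\cY$ (Proposition~\ref{prop:existence} and Lemma~\ref{lem:inertia}).
\item Take the ordinary coarse space $\rho\colon\cY\to Y$ and put
\[X=\sSpec_Y\rho_*\cA.\]
\item Verify the universal property by writing the \emph{target} as a relative spectrum too (Proposition~\ref{prop:coarse}). A morphism to an algebraic superspace then consists of a morphism to an ordinary algebraic space and a homomorphism of superalgebras. The first descends to $X$ by the universal property of $\rho$, and the second by the definition of $X$.
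\end{enumerate}
The only quotient theorem involved is the classical one for ordinary Deligne--Mumford stacks. So that no work is concealed in it, we prove it in the appendix, using only finite group actions and stalks of \'etale sheaves.

Several ideas come from earlier work. The stack $\cY$ is the bosonic quotient, introduced by Codogni and Viviani \cite[Theorem A]{CV19}. Their coarse space for supersymmetric curves is the coarse space of $\cY$; this is the closest precedent for our formula, and corresponds to the case $\rho_*\cA_1=0$. Peng constructs $\cY$ over $\mathbb{Z}[1/2]$ in \cite[Appendix A]{Pen26} and uses bosonic quotients to reduce a number of auxiliary statements to the ordinary case. Our observation is that the whole theorem can be reduced in this way at once. Spectra of direct images are familiar from good moduli spaces \cite[Lemma 4.14]{Alp13}, and a reduction of derived good moduli spaces to classical ones, similar in spirit, appears in \cite{AHPS23}. No result of \cite{Pen26} is used in our proofs.

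Section~\ref{sec:basics} fixes conventions and states the ordinary theorem. Section~\ref{sec:bosonic} carries out the first step and Section~\ref{sec:proof} the other two. Appendix~\ref{sec:ordinary} is independent of these two sections and may be skipped by a reader who accepts the ordinary theorem.

\section{Conventions on superstacks and coarse spaces}\label{sec:basics}

This section collects definitions, which agree with those of \cite{Pen26}. The base ring is always $\mathbb{Z}[1/2]$. Rings, schemes, spaces and stacks without the prefix ``super'' are ordinary ones, in the sense of \cite{Stacks}.

\subsection{Superrings and superstacks}

Superrings $A=A_0\oplus A_1$ are supercommutative, homomorphisms preserve parity, and no finiteness condition is imposed on $A_1$. Let $J_A=A_1^2\oplus A_1$ be the ideal generated by $A_1$. Odd elements have square zero, so every finitely generated ideal contained in $J_A$ is nilpotent. A homomorphism is \emph{\'etale} if it is finitely presented and formally \'etale. For a superscheme $T$, we write $T_\ev$ for the scheme $(|T|,\cO_{T,0})$.

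An \emph{algebraic superspace} is an \'etale sheaf on superschemes that has a diagonal representable by superschemes and an \emph{atlas}, that is, an \'etale surjection from a superscheme. A \emph{Deligne--Mumford superstack} is a stack for the \'etale topology that has an atlas and a diagonal representable by algebraic superspaces. Its inertia is denoted by $\cI_\cX\to\cX$. Properties of morphisms are defined as in the ordinary case, and sheaves are taken on small \'etale sites.

A quasi-coherent superalgebra $\cA$ on $\cY$ has a relative spectrum $\sSpec_\cY\cA$, which is affine over $\cY$. The lifts of a morphism $g\colon\cX\to\cY$ to $\sSpec_\cY\cA$ correspond to the $\cO_\cY$-superalgebra homomorphisms $\cA\to g_*\cO_\cX$.

We use the usual \emph{cancellation rule}: if $X$ and $Z$ are algebraic superspaces and a composite $\cX\to X\to Z$ is separated, quasi-separated, or locally of finite type, then so is $\cX\to X$. In the first two cases, the reason is that $\Delta_{\cX/X}$ is the base change of $\Delta_{\cX/Z}$ along the monomorphism $\cX\times_X\cX\to\cX\times_Z\cX$. The third case is clear on affine charts.

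\subsection{Coarse spaces}

\begin{definition}[{\cite[Definition 4.11]{Pen26}}]\label{def:coarse}
A \emph{coarse moduli superspace} of $\cX$ is a universal homeomorphism $\pi\colon\cX\to X$ to an algebraic superspace such that $\cO_X=\pi_*\cO_\cX$, the diagonal $\Delta_\pi$ is universally submersive, and every morphism from $\cX$ to an algebraic superspace factors uniquely through $\pi$.
\end{definition}

Here is the classical statement that we need. It is proved in Appendix~\ref{sec:ordinary}.

\begin{theorem}[{cf.\ \cite{KM97} and \cite[Section 6]{Ryd13}}]\label{thm:KM}
Let $\cY$ be a Deligne--Mumford stack with finite inertia.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{KM:exist} There is a separated universal homeomorphism $\rho\colon\cY\to Y$ to an algebraic space that satisfies $\cO_Y=\rho_*\cO_\cY$ and is initial among morphisms to algebraic spaces.
\item\label{KM:finite} If $\cY$ is locally of finite type over a locally Noetherian algebraic space, then so is $Y$, and $\rho_*$ preserves coherent sheaves.
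\end{enumerate}
\end{theorem}

\section{Superstacks as relative spectra}\label{sec:bosonic}

In this section, we describe a Deligne--Mumford superstack by an ordinary stack and a superalgebra on it.

\subsection{\'Etale morphisms of superrings}

The following lemma is known; see \cite[Proposition A.26]{BHP23} and \cite[Lemma A.1]{Pen26}. We give a proof without Noetherian hypotheses.

\begin{lemma}\label{lem:etale}
If $A\to B$ is an \'etale homomorphism of superrings, then $A_0\to B_0$ is \'etale and $B=B_0\otimes_{A_0}A$.
\end{lemma}

\begin{proof}
The superalgebra $C=B/J_AB$ is \'etale over the ring $A/J_A=A_0/A_1^2$. It is finitely generated over this ring, so $J_C$ is nilpotent. The parity involution of $C$ agrees with the identity modulo $J_C$, and hence equals the identity by formal \'etaleness. As $2$ is invertible, $C_1=0$. Thus $C$ is an ordinary \'etale algebra over a quotient of $A_0$, and it lifts to an \'etale $A_0$-algebra $E$ by \cite[Tag 04D1]{Stacks}.

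The \'etale $A$-superalgebras $E\otimes_{A_0}A$ and $B$ are isomorphic modulo $J_A$. By finite presentation, they are isomorphic modulo a finitely generated ideal $I\subseteq J_A$. Since $I$ is nilpotent, this isomorphism and its inverse lift uniquely, and the lifts are mutually inverse. Hence $B\cong E\otimes_{A_0}A$, and taking even parts gives $B_0\cong E$.
\end{proof}

Geometrically, the lemma says that for superschemes,
\begin{equation}\label{eq:star}
V'\to V\text{ \'etale}\quad\Longrightarrow\quad V'_\ev\to V_\ev\text{ is \'etale and }V'=V'_\ev\times_{V_\ev}V.
\end{equation}
So $T$ and $T_\ev$ have the same small \'etale site, and we may regard any stack $\cY$ as a superstack by setting
\[\cY(T)=\cY(T_\ev).\]
This extends the inclusion of schemes in superschemes, is fully faithful, and preserves fibre products. Any base change of a morphism of stacks to a superscheme $T$ is obtained by first changing base to $T_\ev$. Applying this to diagonals and atlases shows that algebraic spaces are algebraic superspaces, and then that Deligne--Mumford stacks are Deligne--Mumford superstacks.

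\subsection{Bosonic quotients}

\begin{definition}
A morphism $e\colon\cX\to\cY$ to a Deligne--Mumford stack is a \emph{bosonic quotient} if it identifies $\cX$ with $\sSpec_\cY\cA$ for a quasi-coherent superalgebra $\cA$ with $\cA_0=\cO_\cY$.
\end{definition}

In other words, the base change of $e$ to any scheme has the form $T\to T_\ev$. The condition is stable under base change by ordinary Deligne--Mumford stacks, and it can be checked on an atlas of $\cY$.

\begin{lemma}\label{lem:formal}
Let $e\colon\cX\to\cY$ be a bosonic quotient.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{formal:top} The morphism $e$ is a universal homeomorphism, and $\cX(P)\to\cY(P)$ is an equivalence for every reduced scheme $P$.
\item\label{formal:univ} We have $\Hom(\cY,Z)=\Hom(\cX,Z)$ for every algebraic space $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base change of $e$ to an affine superscheme $\sSpec C$ is given by $C\to C\otimes_{C_0}A$, where $A_0=C_0$. Since $A_1^2$ is a nil ideal, a homomorphism from $A_0$ to a reduced ring extends uniquely to $A$, by zero on $A_1$. So $C$ and $C\otimes_{C_0}A$ have the same homomorphisms to reduced rings, and therefore the same reduction. This gives \ref{formal:top}.

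Every $T\to\cX$ factors canonically through $\cX\times_\cY T_\ev$. Thus a morphism $\cX\to Z$ is a compatible family of elements of $Z(\cX\times_\cY P)$, indexed by the schemes $P$ over $\cY$. As $Z(\cX\times_\cY P)=Z(P)$, such a family is a morphism $\cY\to Z$. This gives \ref{formal:univ}.
\end{proof}

In particular, $T\to T_\ev$ is a universal homeomorphism. Consequently a morphism of ordinary stacks that is universally closed, or is a universal homeomorphism, remains so as a morphism of superstacks. Applying this to the diagonal, we see that separated morphisms also remain separated.

The next construction is that of \cite{CV19}; see also \cite[Appendix A]{Pen26}.

\begin{proposition}\label{prop:existence}
Every Deligne--Mumford superstack $\cX$ has a bosonic quotient $\cX\to\cX_\ev$. If $\cX$ is an algebraic superspace, then $\cX_\ev$ is an algebraic space.
\end{proposition}

\begin{proof}
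Choose an atlas $U\to\cX$ and put $R=U\times_\cX U$. Suppose first that $\cX$ is an algebraic superspace, so that $R$ is a superscheme. For $V'\to V$ \'etale and $W\to V$ arbitrary, \eqref{eq:star} gives
\[V'\times_VW=(V'_\ev\times_{V_\ev}W_\ev)\times_{W_\ev}W,\]
whence $(V'\times_VW)_\ev=V'_\ev\times_{V_\ev}W_\ev$. So $R_\ev\rightrightarrows U_\ev$ is an \'etale groupoid. Let $\cX_\ev$ be its quotient stack, which is Deligne--Mumford and receives a morphism from $\cX=[U/R]$. The pullback of
\[U\longrightarrow\cX\times_{\cX_\ev}U_\ev\]
along the cover $U\to\cX$ is $R\to U\times_{U_\ev}R_\ev$, an isomorphism by \eqref{eq:star}. Hence $U=\cX\times_{\cX_\ev}U_\ev$, and $\cX\to\cX_\ev$ is a bosonic quotient.

By Lemma~\ref{lem:formal}\ref{formal:top}, the geometric points of $\cX_\ev$ have no nontrivial automorphisms. The unit section of its inertia is then a surjective open immersion, so $\cX_\ev$ is an algebraic space. By Lemma~\ref{lem:formal}\ref{formal:univ}, it is independent of the atlas and functorial in $\cX$.

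Next, \eqref{eq:star} holds for an \'etale morphism $V'\to V$ of algebraic superspaces. Indeed, lift it to an \'etale morphism of atlases $U'\to U$. We have just seen that $U'_\ev\to V'_\ev$ and $U_\ev\to V_\ev$ are atlases that pull back to $U'$ and $U$. Since $U'_\ev\to U_\ev$ is \'etale, so is $V'_\ev\to V_\ev$. Moreover, $V'\to V'_\ev\times_{V_\ev}V$ pulls back over $U'_\ev$ to the isomorphism $U'\to U'_\ev\times_{U_\ev}U$.

For general $\cX$, the sheaf $R$ is an algebraic superspace. The first paragraph used only functorial bosonic quotients and \eqref{eq:star}. Both are now available for algebraic superspaces, so the same construction applies.
\end{proof}

\begin{lemma}\label{lem:inertia}
If $\cX$ has finite inertia, then so does $\cY=\cX_\ev$.
\end{lemma}

\begin{proof}
Let $P$ be an affine scheme over $\cY$. The algebraic space $I=\cI_\cY\times_\cY P$ is unramified over $P$, and we must show that it is finite. By Lemma~\ref{lem:formal}\ref{formal:top}, the morphism $P_\red\to\cY$ lifts to $\cX$. By hypothesis, $\cI_\cX\times_\cX P_\red=\sSpec B$ with $B$ finite over $\Gamma(P,\cO_P)$. By the same lemma, $\sSpec B\to I$ is bijective on points with values in reduced schemes. Hence $I_\red=\Spec B_\red$, which is finite over $P$.

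It follows that $I\to P$ is quasi-compact, separated and universally closed, since these properties depend only on $I_\red$. Being unramified, it is proper and locally quasi-finite, and therefore finite \cite[Tag 0A4X]{Stacks}.
\end{proof}

\section{The Keel--Mori theorem in the super case}\label{sec:proof}

\subsection{Construction of the coarse moduli superspace}

Let $\cX$ be a Deligne--Mumford superstack with finite inertia, and let $e\colon\cX=\sSpec_\cY\cA\to\cY$ be its bosonic quotient. By Lemma~\ref{lem:inertia}, we may take $\rho\colon\cY\to Y$ as in Theorem~\ref{thm:KM}. Since $\rho$ is quasi-compact and separated, $\rho_*\cA$ is a quasi-coherent superalgebra. Its even part is $\rho_*\cO_\cY=\cO_Y$. The counit $\rho^*\rho_*\cA\to\cA$ gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cX=\sSpec_\cY\cA\arrow[r,"\pi"]\arrow[d,"e"'] & X:=\sSpec_Y\rho_*\cA\arrow[d,"\bar e"]\\
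\cY\arrow[r,"\rho"] & Y.
\end{tikzcd}
\end{equation}
Both vertical arrows are bosonic quotients, and $X$ is an algebraic superspace because it is affine over $Y$. By Lemma~\ref{lem:formal} and the paragraph following it, the composite
\[h=\rho e=\bar e\pi\colon\cX\longrightarrow Y\]
is a separated universal homeomorphism.

\begin{proposition}\label{prop:coarse}
The morphism $\pi$ is separated and is a coarse moduli superspace.
\end{proposition}

\begin{proof}
\emph{Topology.} The morphism $\pi$ is separated by cancellation. It factors as
\[\cX\longrightarrow\cX\times_YX\longrightarrow X.\]
The first arrow is a base change of $\Delta_{\bar e}$, which is a surjective closed immersion because $\bar e$ is an affine universal homeomorphism. The second is a base change of $h$. Thus $\pi$ is a universal homeomorphism. Its diagonal is proper, and is surjective because it is a section of the homeomorphism $\cX\times_X\cX\to\cX$. So $\Delta_\pi$ is universally submersive.

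\emph{Functions.} Let $P$ be an affine scheme \'etale over $Y$. By construction, the sections of both $\cO_X$ and $\pi_*\cO_\cX$ over $X\times_YP$ are $\Gamma(\cY\times_YP,\cA)$. By \eqref{eq:star}, every superscheme \'etale over $X$ is covered by ones of this form. Hence $\cO_X=\pi_*\cO_\cX$.

\emph{Universal property.} Let $Z$ be an algebraic superspace. By Proposition~\ref{prop:existence}, we have $Z=\sSpec_{Z_\ev}\cB$ with $Z_\ev$ an algebraic space. Lemma~\ref{lem:formal}\ref{formal:univ} and the universal property of $\rho$ give
\[\Hom(X,Z_\ev)=\Hom(Y,Z_\ev)=\Hom(\cY,Z_\ev)=\Hom(\cX,Z_\ev),\]
and by \eqref{eq:square} this bijection is $g\mapsto g\pi$. The lifts of $g$ to $Z$ are the superalgebra homomorphisms $\cB\to g_*\cO_X$. The lifts of $g\pi$ are the superalgebra homomorphisms $\cB\to g_*\pi_*\cO_\cX$. These are the same because $\cO_X=\pi_*\cO_\cX$. Therefore $\Hom(X,Z)=\Hom(\cX,Z)$.
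\end{proof}

\subsection{Properties over a base}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:coarse} gives the first assertion. A morphism $\cX\to S$ induces $X\to S$, and hence $Y\to S_\ev$.

\ref{main:proper} By cancellation, $\pi$ is locally of finite type. As a separated universal homeomorphism it is quasi-compact and universally closed, hence proper. Its diagonal is unramified and its fibres are single points, so it is quasi-finite.

\ref{main:A} After any base change on $S$, the morphism $\pi$ is a homeomorphism. This settles the properties quasi-compact, universally open and universally closed.

Suppose that $\cX\to S$ is quasi-separated (resp.\ separated). Then so is $\cX\to S_\ev$, because $S\to S_\ev$ is affine. In the identity
\[\Delta_{Y/S_\ev}\circ h=(h\times h)\circ\Delta_{\cX/S_\ev},\]
both $h$ and $h\times h$ are universal homeomorphisms. Hence $\Delta_{Y/S_\ev}$ is quasi-compact (resp.\ quasi-compact and universally closed). It is also a monomorphism of algebraic spaces, locally of finite type. In the second case it is thus a proper monomorphism, that is, a closed immersion. So $Y\to S_\ev$ is quasi-separated (resp.\ separated). The same follows for $X\to S_\ev$ since $\bar e$ is affine, and for $X\to S$ by cancellation.

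\ref{main:B} In view of \ref{main:A}, it suffices to treat the property of being locally of finite type. Take compatible affine \'etale charts $\Spec D_0\to S_\ev$ and $\Spec A_0\to\cY$. They pull back to charts $\sSpec D\to S$ and $\sSpec A\to\cX$, where $D$ is Noetherian and $A$ is finitely generated over $D$.

Every $D_0$-submodule $N\subseteq D_i$ satisfies $DN\cap D_i=N$. So $D_0$ is a Noetherian ring and $D_1$ is a finite $D_0$-module. Thus $A$ is generated over $D_0$ by finitely many even elements $x_1,\dots,x_m$ and odd elements $\theta_1,\dots,\theta_n$. The square-free monomials in the $\theta_j$ generate $A$ as a module over $D_0[x_1,\dots,x_m]$, so its summands $A_0$ and $A_1$ are finite modules over this ring.

We have shown that $S_\ev$ is locally Noetherian, that $\cY$ is locally of finite type over it, and that $\cA$ is coherent. By Theorem~\ref{thm:KM}\ref{KM:finite}, the morphism $Y\to S_\ev$ is locally of finite type and $\rho_*\cA$ is coherent, so $X\to Y$ is finite. Hence $X\to S_\ev$ is locally of finite type, and so is $X\to S$ by cancellation.
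\end{proof}

\appendix

\section{The ordinary Deligne--Mumford case}\label{sec:ordinary}

In this appendix, we prove Theorem~\ref{thm:KM}. All objects are ordinary. The outline is the standard one of \cite{KM97,Con05,Ryd13}, based on Deligne's idea of using \'etale covers that preserve stabilizers. The charts of Lemma~\ref{lem:charts} are a variant of those in \cite[Chapter 6]{LMB00} and \cite{Alp}. For the descent statement (cf.\ \cite[Proposition 6.7]{Ryd13}) we use a stalk computation of the kind found in \cite[Appendix A]{ACV03}, in place of effective descent along submersions.

Geometric points have values in algebraically closed fields $k$. We identify a representable \'etale morphism $F\to\cY$ with its sheaf of sections. The stalk $F_y$ at a geometric point $y$ is the fibre, and $\Aut(y)$ acts on it. We call $F\to\cY$ \emph{inert} if all these actions are trivial, or equivalently if $F\to\cY$ is bijective on automorphism groups of geometric points.

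On an algebraic space $Y$, every sheaf of sets $F$ is represented by an algebraic space \'etale over $Y$. Indeed, there is a surjection $P\to F$ from an \'etale $Y$-scheme, and the equivalence relation $P\times_FP$ is a subsheaf of $P\times_YP$, hence an open subscheme.

A morphism $\rho\colon\cY\to Y$ from a Deligne--Mumford stack to an algebraic space is a \emph{local quotient map} if, \'etale locally on $Y$, it has the form
\begin{equation}\label{eq:model}
[\Spec B/G]\longrightarrow\Spec B^G
\end{equation}
with $G$ a finite group. Taking invariants commutes with flat base change, so local quotient maps are stable under \'etale base change.

\begin{lemma}\label{lem:local}
Let $\rho\colon\cY\to Y$ be a local quotient map.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{local:top} It is a separated universal homeomorphism, it is bijective on isomorphism classes of $k$-points, and $\cO_Y=\rho_*\cO_\cY$.
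\item\label{local:descent} Base change along $\rho$ is an equivalence from algebraic spaces \'etale over $Y$ to inert morphisms with target $\cY$.
\item\label{local:initial} It is initial among morphisms from $\cY$ to algebraic spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{local:top} We may assume that $\rho$ is \eqref{eq:model}. Put $V=\Spec B$. The morphism $q\colon V\to Y$ is integral and surjective, and $V(k)/G=Y(k)$ by \cite[Tags 0BRI and 0BRJ]{Stacks}. So $\rho$ is universally closed and bijective on geometric points, hence a universal homeomorphism. Its diagonal pulls back to the finite morphism $G\times V\to V\times_YV$. The last claim is flat base change for invariants.

\ref{local:descent} We claim that every sheaf of sets $F$ on $\cY$ satisfies
\begin{equation}\label{eq:stalk}
(\rho_*F)_{\rho(y)}=F_y^{\Aut(y)}.
\end{equation}
Again we may assume that $\rho$ is \eqref{eq:model}, so that $\rho_*F=(q_*(F|_V))^G$. Let $O$ be the strict henselization of $Y$ at $\rho(y)$. The ring $B\otimes_{B^G}O$ is integral over $O$, and its maximal ideals correspond to the finitely many lifts $v\in V(k)$ of $\rho(y)$. It is therefore a product of strictly henselian local rings indexed by these lifts. By \cite[Tag 03Q9]{Stacks},
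\[(q_*(F|_V))_{\rho(y)}=\Gamma(V\times_Y\Spec O,F)=\prod_vF_v.\]
The group $G$ permutes the factors transitively, and the stabilizer of a factor is $\Aut(y)$. Taking $G$-invariants, which commutes with stalks, gives \eqref{eq:stalk}.

By \eqref{eq:stalk}, the unit $E\to\rho_*\rho^*E$ is bijective on stalks for every sheaf $E$ on $Y$. Likewise, the counit $\rho^*\rho_*F\to F$ is bijective on stalks exactly when each $\Aut(y)$ acts trivially on $F_y$. This proves \ref{local:descent}.

\ref{local:initial} Let $Z$ be an algebraic space, with an atlas $Z'$ that is a disjoint union of affine schemes. By \ref{local:top}, morphisms to $Z'$ factor uniquely through any local quotient map.

Suppose that $g_1,g_2\colon Y\to Z$ satisfy $g_1\rho=g_2\rho$. The \'etale covers $Y_i=Y\times_{g_i,Z}Z'$ have the same pullback $\cY'$ to $\cY$. By \ref{local:descent}, this identification comes from an isomorphism $Y_1\cong Y_2$ over $Y$. The two resulting morphisms $Y_1\to Z'$ agree on $\cY'$, so they are equal. Thus $g_1$ and $g_2$ agree on the cover $Y_1$, and $g_1=g_2$.

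Now let $f\colon\cY\to Z$ be given. The morphism $\cY\times_ZZ'\to\cY$ is inert, so it is the pullback of an \'etale cover $Y'\to Y$. The projection $\cY\times_ZZ'\to Z'$ factors through $Y'$. The two pullbacks of $Y'\to Z'\to Z$ to $Y'\times_YY'$ agree, by the uniqueness just proved, applied to the base change of $\rho$ to $Y'\times_YY'$. So we obtain $g\colon Y\to Z$, and $g\rho=f$ because this holds on a cover.
\end{proof}

\begin{lemma}\label{lem:charts}
Let $\cY$ be a Deligne--Mumford stack with finite inertia. Every geometric point $y$ of $\cY$ lifts along some inert morphism $[\Spec B/G]\to\cY$, where $G=\Aut(y)$.
\end{lemma}

\begin{proof}
Choose an \'etale morphism $U\to\cY$ from an affine scheme, with an element $u\in U_y$. The group $G$ is finite, and it acts freely on $U_y$ because $U$ is a scheme. The inertia is separated, so its unit section is closed, which means that $\Delta_\cY$ is separated. Hence $U\to\cY$ is separated.

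In the fibre product over $\cY$ of copies of $U$ indexed by $G$, let $P$ be the open locus where the coordinates are pairwise distinct. It is separated and \'etale over $U$, and so is a separated scheme \cite[Tag 0418]{Stacks}. Let $G$ act on $P$ by permuting the coordinates through left translations. This action is free on the fibres of $P\to\cY$, so $\cW=[P/G]\to\cY$ is representable and \'etale.

The fibre $P_y$ is the set of injections $G\to U_y$. Let $v\in P_y$ be $g\mapsto gu$. For $a\in\Aut(y)$ we have $(av)(g)=v(ag)$, so the $\Aut(y)$-orbit of $v$ equals its orbit under the permutation action. This has two consequences: the image $w$ of $v$ in $\cW_y=P_y/G$ is fixed by $\Aut(y)$, and the $k$-point of $P$ underlying $v$ is fixed by $G$.

The morphism $\cI_\cW\to\cI_\cY\times_\cY\cW$ is a base change of $\Delta_{\cW/\cY}$, hence an open immersion. As $\cI_\cY\to\cY$ is finite, the complement of this open substack has closed image in $\cW$. Removing that image leaves an open substack that contains $w$ and is inert over $\cY$. Choose an affine neighbourhood of $v$ inside its preimage in $P$, and let $\Spec B$ be the intersection of the $G$-translates of this neighbourhood. This intersection contains $v$ because $v$ is fixed, and it is affine because $P$ is separated.
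\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
A disjoint union of charts from Lemma~\ref{lem:charts} gives an inert surjection $\cW\to\cY$ together with a local quotient map $\cW\to W$. Put $\cR=\cW\times_\cY\cW$. Both projections $\cR\to\cW$ are inert, so by Lemma~\ref{lem:local}\ref{local:descent} they are pullbacks of \'etale morphisms $s\colon R_1\to W$ and $t\colon R_2\to W$. Each $\cR\to R_i$ is a local quotient map, so Lemma~\ref{lem:local}\ref{local:initial} identifies $R_1$ and $R_2$ with a single space $R$. The morphism $\cR\times_\cW\cR\to R\times_WR$ is also an \'etale base change of $\cW\to W$. By Lemma~\ref{lem:local}\ref{local:initial} again, the unit, inverse and composition of $\cR\rightrightarrows\cW$ descend, making $R\rightrightarrows W$ an \'etale groupoid.

Two $k$-points $(w_1,w_2,\alpha)$ and $(w_1,w_2,\beta)$ of $\cR$ are isomorphic, since $\alpha^{-1}\beta$ lifts to an automorphism of $w_1$. By Lemma~\ref{lem:local}\ref{local:top}, the unramified morphism $(s,t)\colon R\to W\times W$ is therefore injective on geometric points. Its diagonal is a surjective open immersion, so it is a monomorphism. Thus $R$ is an \'etale equivalence relation, and $Y=W/R$ is an algebraic space.

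The composite $\cW\to W\to Y$ descends to $\rho\colon\cY\to Y$. The pullback of $\cW\to\cY\times_YW$ along the cover $\cW\to\cY$ is the isomorphism $\cR\to\cW\times_WR$. Hence $\cW=\cY\times_YW$, and $\rho$ is a local quotient map. Part \ref{KM:exist} now follows from Lemma~\ref{lem:local}.

Part \ref{KM:finite} is \'etale local on $Y$ and on the base. We may thus assume that $\rho$ is \eqref{eq:model}, that the base is $\Spec D$ with $D$ Noetherian, and that $B$ is generated over $D$ by $b_1,\dots,b_n$. Let $D'\subseteq B^G$ be the $D$-algebra generated by the coefficients of the polynomials $\prod_{g\in G}(z-gb_i)$. Then $D'$ is Noetherian and $B$ is a finite $D'$-module. So for every finite $G$-equivariant $B$-module $M$, the submodule $M^G$ is finite over $D'$. The case $M=B$ shows that $B^G$ is of finite type over $D$, and the general case shows that $\rho_*$ preserves coherence.
\end{proof}

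\begin{thebibliography}{AHPS23}

\bibitem[ACV03]{ACV03} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AHPS23]{AHPS23} E.~Ahlqvist, J.~Hekking, M.~Pernice, and M.~Savvas, \emph{Good moduli spaces in derived algebraic geometry}, arXiv:2309.16574.

\bibitem[Alp]{Alp} J.~Alper, \emph{Stacks and moduli}, lecture notes, University of Washington.

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[BH25]{BH25} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Foundations of superstack theory}, arXiv:2505.19899.

\bibitem[BHP23]{BHP23} U.~Bruzzo, D.~Hern\'andez Ruip\'erez, and A.~Polishchuk, \emph{Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, Adv. Math. \textbf{415} (2023), 108890.

\bibitem[Con05]{Con05} B.~Conrad, \emph{The Keel--Mori theorem via stacks}, manuscript, 2005.

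\bibitem[CV19]{CV19} G.~Codogni and F.~Viviani, \emph{Moduli and periods of supersymmetric curves}, Adv. Theor. Math. Phys. \textbf{23} (2019), 345--402.

\bibitem[KM97]{KM97} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. (2) \textbf{145} (1997), 193--213.

\bibitem[LMB00]{LMB00} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Pen26]{Pen26} F.~Peng, \emph{Existence of coarse moduli superspaces for Deligne--Mumford superstacks}, arXiv:2609.25524.

\bibitem[Ryd13]{Ryd13} D.~Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
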